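\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Defect of hypersurfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a hypersurface of degree $\delta$ in ${\bf P}^n$, over a field of any characteristic, can have defect only if its Tjurina number is at least a constant times $\delta^{\lceil n/2\rceil}$. This proves a conjecture of Lindner for \'etale cohomology, and it implies that over a finite field the hypersurfaces without defect have density one. We also extend Deligne's estimate for exponential sums to polynomials whose leading form has few singularities.
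\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, let $n\geq 3$ and $\delta\geq 2$, and let $X\subseteq{\bf P}^n$ be the hypersurface defined by a form $f\in K[x_0,\ldots,x_n]$ of degree $\delta$. The {\it singular scheme\/} $Z$ of $X$ is defined by $f$ and its partial derivatives. Its length, which may be infinite, is the {\it Tjurina number\/} $\tau(X)$. Fix a prime $l$ invertible in $K$ and write $H^i(X)=H^i(X_{\bar K},{\bf Q}_l)$. One says that $X$ has {\it defect\/} if
\[ \dim H^i(X)\neq\dim H^i({\bf P}^n)\qquad\text{for some $i$ with $n\leq i\leq 2n-2$.} \]
Smooth hypersurfaces have no defect. If $K={\bf F}_q$ and $X$ has no defect, then Deligne's theorem on weights \cite{DE2} gives
\begin{equation}\label{count}
\#X({\bf F}_{q^r})=\#{\bf P}^{n-1}({\bf F}_{q^r})+O(q^{r(n-1)/2}),
\end{equation}
just as in the smooth case. For a general hypersurface with isolated singularities one has only the error term $O(q^{rn/2})$ of Hooley and Katz \cite{HO}.

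Over ${\bf C}$ it is known that defect requires many singularities. The model result is due to Cheltsov \cite{CH}.
\begin{theorem}\label{cheltsov}
A nodal hypersurface of degree $\delta$ in ${\bf P}^4_{\bf C}$ with defect has at least $(\delta-1)^2$ nodes.
\end{theorem}

Such results rest on Hodge theory, which relates the defect to the conditions that the singularities impose on forms of a certain degree (\cite{CY,DI}; see \cite{JS} for recent work). Kloosterman \cite{KL} treated nodal hypersurfaces in ${\bf P}^n_{\bf C}$ for even $n$. He obtained the lower bound $(\delta-1)^{n/2}$ assuming a conjecture on Hilbert functions. For arbitrary singularities in characteristic $0$, Lindner \cite{LI2} proved that defect forces a lower bound for $\tau(X)$ that is linear in $\delta$. In positive characteristic he obtained a bound only for certain mild singularities, and he conjectured that defect implies many singularities for arbitrary hypersurfaces in every characteristic. The difficulty is that neither Hodge theory nor resolution of singularities is available, and $X$ need not lift to characteristic $0$ together with its singularities.

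In this article we prove Lindner's conjecture. We say that a finite scheme $Z\subseteq{\bf P}^n$ {\it imposes independent conditions in degree $m$\/} if $H^1({\bf P}^n,{\mathcal I}_Z(m))=0$. It then does so in all higher degrees.

\begin{theorem}\label{criterion}
Suppose that $Z$ is finite and imposes independent conditions in degree $\lceil n/2\rceil\delta-n-1$. Then $X$ has no defect.
\end{theorem}

There is no restriction on the type of the singularities or on the characteristic, which may divide $\delta$. Put $\nu=\lceil n/2\rceil$, $\rho=\lceil(\delta-4)/(n+1)\rceil$, and
\begin{equation}\label{B}
B(n,\delta)=\max\biggl\{\lceil n\delta/2\rceil-n+1,\ \binom{\rho+\nu}{\nu}\biggr\}.
\end{equation}
For fixed $n$, this grows like a constant times $\delta^{\nu}$.

\begin{theorem}\label{main}
If $X$ has defect, then $\tau(X)\geq B(n,\delta)$. If in addition $n=4$ and $\delta\neq 0$ in $K$, then $\tau(X)\geq(\delta-1)^2$.
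\end{theorem}

{\it Remark}. For even $n$ there are, in every characteristic, hypersurfaces with defect and $\tau(X)=(\delta-1)^{n/2}$ (see section 5). Thus the exponent $\nu$ is optimal for even $n$, and the second assertion, which extends Theorem \ref{cheltsov}, is sharp. We do not know the optimal exponent for odd $n$. Lindner also considers defect in rigid cohomology, which we do not treat here.

By Poonen's theorem \cite{PO}, a positive proportion of the hypersurfaces of large degree over ${\bf F}_q$ are singular. Lindner \cite{LI2} gave a lower bound for the density of those without defect. Theorem \ref{main} determines this density.

\begin{corollary}\label{density}
Fix $q$ and $n$. As $\delta\to\infty$, the proportion of forms of degree $\delta$ in ${\bf F}_q[x_0,\ldots,x_n]$ that define a hypersurface without defect, and hence satisfy \eqref{count}, tends to $1$.
\end{corollary}

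The method applies equally to exponential sums. Let ${\bf F}_q$ have characteristic $p$ and let $\Psi$ be a nontrivial additive character of ${\bf F}_q$. For a polynomial $F$ in $N$ variables over ${\bf F}_q$, put
\[ S_r(F)=\sum_{x\in({\bf F}_{q^r})^N}\Psi({\rm Tr}_{{\bf F}_{q^r}/{\bf F}_q}F(x)),\qquad L(F;t)=\exp\biggl(\sum_{r=1}^{\infty}S_r(F)\frac{t^r}{r}\biggr). \]
Suppose that $p\nmid\deg F$. Deligne \cite[Th\'eor\`eme 8.4]{DE1} proved that $S_r(F)=O(q^{rN/2})$ when the leading form of $F$ defines a smooth hypersurface. When it has isolated singularities, Katz's general estimate \cite{KA} is weaker by a factor $q^{r/2}$. Deligne's exponent was recovered in \cite{GA} under hypotheses on the type of the singularities and on the lower order terms of $F$. The next theorem needs neither hypothesis.

\begin{theorem}\label{sums}
Let $F\in{\bf F}_q[x_0,\ldots,x_n]$ have degree $\delta$ prime to $p$, and let $X$ be the hypersurface defined by its leading form. Suppose that $Z$ is finite and imposes independent conditions in degree $\lceil n\delta/2\rceil-n-1$. This holds, in particular, if $\tau(X)<B(n,\delta)$. Then $L(F;t)^{(-1)^n}$ is a polynomial whose reciprocal roots have absolute value at most $q^{(n+1)/2}$.
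\end{theorem}

It follows that $|S_r(F)|\leq Cq^{r(n+1)/2}$, where by \cite{BO} the constant $C$ depends only on $n$ and $\delta$.

The proofs use Dwork's $p$-adic cohomology. Adolphson and Sperber \cite{AS1,AS2} treat the differential of Dwork's complex as a perturbation of a Koszul differential over ${\bf F}_q$, and they deduce vanishing theorems from acyclicity in characteristic $p$. In our situation the relevant Koszul cohomology is infinite-dimensional and vanishes only in low weights. We show in Theorem \ref{div} that this suffices to make the eigenvalues of Frobenius highly divisible by $p$. (For other divisibility theorems beyond the middle dimension, see \cite{WZ}.) In section 4 we find that an eigenvalue responsible for defect would be more divisible than its complex absolute values permit. This step takes the place of Hodge symmetry and of the comparison between the Hodge and pole order filtrations \cite{DD}. Section 5 contains the estimates for $\tau(X)$.

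\section{$p$-adic cohomology}

We collect here the facts from Dwork's theory that are used below. They can be found in \cite{AS1} and \cite[section 2]{AS2}.

Let $q=p^a$ and let $F=\sum_u a_ux^u\in{\bf F}_q[x_1,\ldots,x_N]$. Fix a rational polyhedral cone $C\subseteq({\bf R}_{\geq 0})^N$ containing the exponents of $F$. Fix also a linear form $w$ with rational coefficients such that $w>0$ on $C\setminus\{0\}$ and $w(u)\leq 1$ whenever $a_u\neq 0$. For $I\subseteq\{1,\ldots,N\}$ put
\[ M_I=\{u\in C\cap{\bf Z}^N\mid u_i\geq 1\text{ for all $i\in I$}\},\qquad \dlog x_I=\bigwedge_{i\in I}\frac{dx_i}{x_i}. \]
Let $A^k$ be the ${\bf F}_q$-span of the forms $x^u\dlog x_I$ with $|I|=k$ and $u\in M_I$. We call $w(u)$ the {\it weight\/} of such a form. There are only finitely many of them of bounded weight. Let $F_1$ be the part of $F$ of weight $1$. Then $dF_1\wedge$ makes $A^{\bullet}$ a complex and raises weights by $1$. Define
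\begin{equation}\label{sk}
s_k=\text{the least weight in which $H^k(A^{\bullet},dF_1\wedge)$ is nonzero},
\end{equation}
with $s_k=\infty$ if this group vanishes.

Let $K_0$ be the unramified extension of degree $a$ of ${\bf Q}_p(\zeta_p)$, and let $\phi$ be its Frobenius automorphism over ${\bf Q}_p(\zeta_p)$. We normalize valuations by $\ord p=1$ and $\ord_q q=1$, and we fix an embedding of $\bar{\bf Q}$ in $\bar{\bf Q}_p$. Choose a root $\gamma\in{\bf Q}_p(\zeta_p)$ of $\sum_{i\geq 0}t^{p^i}/p^i$ with $\ord\gamma=1/(p-1)$. It is a uniformizer of $K_0$. Put $\theta(t)=E(\gamma t)$, where $E$ is the Artin--Hasse series. The coefficient of $t^i$ in $\theta$ has order at least $i/(p-1)$. After multiplying $F$ by a constant we may assume that $\Psi(c)=\theta(1)^{{\rm Tr}_{{\bf F}_q/{\bf F}_p}(c)}$. Let $\hat F=\sum\hat a_ux^u$ be the Teichm\"uller lifting of $F$, and put
\[ G(x)=\prod_u\theta(\hat a_ux^u),\qquad G_0(x)=\prod_{i=0}^{a-1}G^{\phi^i}(x^{p^i}). \]

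For a positive rational number $b$, let $\Omega^k(b)$ be the Banach space of series
\[ \omega=\sum_{|I|=k}\ \sum_{u\in M_I}c_{u,I}\,x^u\dlog x_I\qquad(c_{u,I}\in K_0) \]
such that $\ord c_{u,I}-bw(u)\to\infty$, with valuation
\[ v_b(\omega)=\min_{u,I}\{\ord c_{u,I}-bw(u)\}. \]
If $b'\leq b$, then $\Omega^k(b)\subseteq\Omega^k(b')$ and $v_{b'}\geq v_b$. For $b<1/(p-1)$ we have $G\in\Omega^0(b)$ and $v_b(G)\geq 0$. Let $\psi$ send $x^u\dlog x_I$ to $x^{u/p}\dlog x_I$ if $p$ divides $u$, and to $0$ otherwise. For $0<b<p/(p-1)$ define operators on $\Omega^k(b)$ by
\[ \beta_k=p^{N-k}\phi^{-1}\circ\psi\circ G,\qquad \alpha_k=\beta_k^a=q^{N-k}\psi^a\circ G_0. \]
Since $v_b(\psi\omega)\geq v_{b/p}(\omega)$, we have
\begin{equation}\label{beta}
v_b(\beta_k\omega)\geq N-k+v_{b/p}(\omega).
\end{equation}

The operator $\alpha_k$ is $K_0$-linear and completely continuous. If $G_0=\sum g_ux^u$, its trace is $q^{N-k}\sum_{|I|=k}\sum_{u\in M_I}g_{(q-1)u}$. All exponents of $G_0$ lie in $C$, so the alternating sum of these traces is the sum of the values of $G_0$ at the Teichm\"uller liftings of the points of $({\bf F}_q)^N$. That sum is $S_1(F)$. The same computation for the powers of $\alpha_k$ gives the trace formula
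\begin{equation}\label{trace}
L(F;t)=\prod_{k=0}^N\det(I-t\alpha_k\mid\Omega^k(b))^{(-1)^{k+1}}.
\end{equation}

Put $\gamma_j=\sum_{i=0}^j\gamma^{p^i}/p^i$, so that $\gamma_0=\gamma$ and $\ord(p^j\gamma_j)\geq p^{j+1}/(p-1)-1$. Set
\[ H=\sum_{j=0}^{\infty}\gamma_j\hat F^{\phi^j}(x^{p^j}),\qquad D=d+dH\wedge. \]
For $b<p/(p-1)$, the operator $D$ makes $\Omega^{\bullet}(b)$ a complex, and $D\beta_k=\beta_{k+1}D$. Write
\[ D=\gamma\,d\hat F_1\wedge{}+R. \]
Suppose now that
\begin{equation}\label{range}
\frac{1}{p-1}<b<\frac{p}{p-1},
\end{equation}
and put $c(b)=1/(p-1)-b<0$. Then for $\omega\neq 0$,
\begin{equation}\label{dominant}
v_b(\gamma\,d\hat F_1\wedge\omega)\geq v_b(\omega)+c(b),\qquad v_b(R\omega)>v_b(\omega)+c(b).
\end{equation}
To see the second inequality, consider the three parts of $R$. The operator $d$ does not decrease $v_b$. The terms of $\gamma\,d\hat F$ of weight less than $1$ have $v_b>c(b)$. Finally, for $j\geq 1$ the $j$-th term of $dH$ has
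\[ v_b\geq p^j\Bigl(\frac{p}{p-1}-b\Bigr)-1>\Bigl(\frac{p}{p-1}-b\Bigr)-1=c(b). \]

\section{Divisibility of the eigenvalues of Frobenius}

The applications in section 4 all come from the following estimate.

\begin{theorem}\label{div}
Let $\lambda\neq 0$, and suppose that $1-\lambda t$ occurs in $L(F;t)$ with exponent $m\neq 0$. Then there is an integer $k$ with $0\leq k\leq N$ such that $(-1)^{k+1}m>0$, $s_k<\infty$, and
\[ \ord_q\lambda\geq N-k+s_k. \]
\end{theorem}

The proof compares two of the valuations $v_b$. Fix rational numbers $b'<b$, both satisfying \eqref{range}, and a real number $s\leq s_k$.

\begin{lemma}\label{reduce}
If $\omega\in\Omega^k(b)$ and $D\omega=0$, then there exists $\eta\in\Omega^{k-1}(b)$ such that
\[ v_{b'}(\omega-D\eta)\geq v_b(\omega)+(b-b')s. \]
\end{lemma}

{\it Proof}. We may assume $\omega\neq 0$. Put $c_0=v_b(\omega)$. The values of $v_{b'}$ lie in a discrete subset of ${\bf Q}$, so it is enough to prove the following statement and iterate it. Let $\xi\in\Omega^k(b)$ satisfy
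\[ D\xi=0,\qquad v_b(\xi)\geq c_0,\qquad c:=v_{b'}(\xi)<c_0+(b-b')s. \]
Then there is a polynomial form $\eta$ with $v_b(\xi-D\eta)\geq c_0$ and $v_{b'}(\xi-D\eta)>c$.

Let $\xi_j$ be the component of $\xi$ of weight $j$, and let $\ord\xi_j$ be the least order of its coefficients. Call $j$ {\it leading\/} if $\ord\xi_j=b'j+c$. There are finitely many leading weights. For each of them $b'j+c\geq bj+c_0$, hence
\[ (b-b')j\leq c-c_0<(b-b')s. \]
Thus $j<s_k$. Write $\xi_j=\gamma^e\tilde\xi$, where $\tilde\xi$ has integral coefficients and nonzero reduction $\bar\xi\in A^k$. The part of weight $j+1$ of the equation $D\xi=0$ reads
\[ \gamma\,d\hat F_1\wedge\xi_j=-(R\xi)_{j+1}. \]
By \eqref{dominant} for $b'$, the right-hand side has order greater than
\[ b'(j+1)+c+c(b')=\ord\xi_j+\ord\gamma. \]
Therefore $dF_1\wedge\bar\xi=0$. Since $j<s_k$, we have $\bar\xi=dF_1\wedge\bar\eta$ for some $\bar\eta\in A^{k-1}$ of weight $j-1$. (For $k=0$ this says that $\bar\xi=0$, so no such $\xi$ exists.) Lift $\bar\eta$ to an integral form $\tilde\eta$ of weight $j-1$ and put $\eta_j=\gamma^{e-1}\tilde\eta$. Then
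\[ v_b(\eta_j)+c(b)=v_b(\xi_j)\geq c_0,\qquad v_{b'}(\eta_j)+c(b')=v_{b'}(\xi_j)=c. \]
By \eqref{dominant} it follows that $v_b(D\eta_j)\geq c_0$ and $v_{b'}(R\eta_j)>c$. By construction,
\[ v_{b'}(\xi_j-\gamma\,d\hat F_1\wedge\eta_j)>c. \]
The sum $\eta$ of the $\eta_j$ over all leading weights therefore has the required properties. This proves the lemma.

{\it Proof of Theorem $\ref{div}$}. Put $\kappa=N-k+(b-b')s$. Let $\omega\in\Omega^k(b)$ be a cocycle and choose $\eta$ as in Lemma \ref{reduce}. Since $b/p<1/(p-1)<b'$, inequality \eqref{beta} gives
\[ v_b(\beta_k(\omega-D\eta))\geq N-k+v_{b'}(\omega-D\eta)\geq v_b(\omega)+\kappa. \]
The form on the left is a cocycle cohomologous to $\beta_k\omega$. Applying this $a$ times, we find a cocycle $\omega'$ such that
\begin{equation}\label{contract}
\alpha_k\omega-\omega'\in D\Omega^{k-1}(b),\qquad v_b(\omega')\geq v_b(\omega)+a\kappa.
\end{equation}
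A finite extension of $K_0$ has an orthogonal basis over $K_0$, and $D$ and $\alpha_k$ act componentwise with respect to it. Hence \eqref{contract} remains true after finite extension of scalars. We extend scalars so that $\lambda$ lies in the ground field.

By the Riesz theory of completely continuous operators \cite{SE}, for large $h$ the space $\Omega^i(b)$ is the topological direct sum of the kernel $V^i$ and the image of $(\alpha_i-\lambda)^h$. The dimension of $V^i$ is the multiplicity of $1-\lambda t$ in $\det(I-t\alpha_i)$. The differential $D$ respects these decompositions. By \eqref{trace},
\[ m=\sum_i(-1)^{i+1}\dim V^i=\sum_i(-1)^{i+1}\dim H^i(V^{\bullet}). \]
So there is a $k$ with $(-1)^{k+1}m>0$ and $H^k(V^{\bullet})\neq 0$. Choose a cocycle $\omega\in V^k$ whose class is nonzero and is an eigenvector of $\alpha_k$. By \eqref{contract}, for every $r$ the form $\omega$ is cohomologous to a cocycle $\omega_r$ with
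\[ v_b(\omega_r)\geq v_b(\omega)+r(a\kappa-\ord\lambda). \]
If $\ord\lambda<a\kappa$, then $\omega_r\to 0$. Projecting to $V^k$, we see that $\omega$ lies in the closure of $DV^{k-1}$. This space is finite-dimensional, hence closed, and we have a contradiction. Thus
\[ \ord_q\lambda\geq N-k+(b-b')s\qquad\text{for every real $s\leq s_k$.} \]
In particular $s_k$ is finite. The integer $k$ may depend on $b$, but it takes only finitely many values. Letting $b\to p/(p-1)$ and $b'\to 1/(p-1)$, so that $b-b'\to 1$, we obtain the theorem.

\section{Proofs of Theorems \ref{criterion} and \ref{sums}}

We begin with the Koszul cohomology. Let $g_0,\ldots,g_n$ be forms in $S={\bf F}_q[x_0,\ldots,x_n]$ that define a finite, possibly empty, subscheme $Z$ of ${\bf P}^n$. Let ${\mathcal K}^{\bullet}$ be the exterior algebra over $S$ on symbols $\epsilon_0,\ldots,\epsilon_n$, with differential $(\sum g_i\epsilon_i)\wedge$. We give $\epsilon_i$ the degree $-\deg g_i$, so that the differential preserves degrees.

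\begin{lemma}\label{koszul}
We have $H^k({\mathcal K}^{\bullet})=0$ for $k<n$. The part of $H^n({\mathcal K}^{\bullet})$ of degree $e$ is dual to $H^1({\bf P}^n,{\mathcal I}_Z(-e-n-1))$.
\end{lemma}

{\it Proof}. The ideal $I=(g_0,\ldots,g_n)$ has grade at least $n$. This gives the first assertion and a graded isomorphism $H^n({\mathcal K}^{\bullet})\simeq{\rm Ext}^n_S(S/I,S)$ \cite[Theorem 1.6.16]{BH}. By local duality, the part of this module of degree $e$ is dual to the part of $H^1_{\bf m}(S/I)$ of degree $-e-n-1$, where ${\bf m}=(x_0,\ldots,x_n)$. Since $n\geq 2$, we have $H^1_{\bf m}(S/I)_j=H^1({\bf P}^n,{\mathcal I}_Z(j))$ for all $j$.

Next we locate the defect in the zeta function. Let $X\subseteq{\bf P}^n$ be a hypersurface over ${\bf F}_q$ that has a smooth hyperplane section $Y$. Since $Y$ is a Cartier divisor, $X$ is smooth along $Y$.

\begin{lemma}\label{weights}
For $n<i\leq 2n-2$ the map $H^i({\bf P}^n)\to H^i(X)$ is an isomorphism, and for $i=n$ it is injective. Let $Q(t)$ be the reversed characteristic polynomial of Frobenius on $H^n(X)/H^n({\bf P}^n)$. Then $Q(t)\in{\bf Q}[t]$, and $Q(t)^{(-1)^{n+1}}$ is the factor of the zeta function of $X\setminus Y$ formed by the reciprocal zeros and poles of weight $n$.
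\end{lemma}

{\it Proof}. The maps are injective because the $(n-1)$-st power of the hyperplane class is nonzero on $X$. The variety $X\setminus Y$ is affine of dimension $n-1$, so its cohomology vanishes in degrees $i\geq n$. Hence the Gysin map
\[ H^{i-2}(Y)(-1)\longrightarrow H^i(X) \]
is surjective for $i\geq n$. For $n<i\leq 2n-2$ its source has the same dimension as $H^i({\bf P}^n)$, which proves the first assertion. For $i\geq n$ the surjectivity also shows that $H^i(X)$ is pure of weight $i$.

For $i<n$ the weights of $H^i(X)$ are less than $n$ \cite{DE2}. Moreover $H^i(Y)$ is pure of weight $i$, and $H^n(Y)\simeq H^n({\bf P}^n)$ because $n\geq 3$. The zeta function of $X\setminus Y$ is that of $X$ divided by that of $Y$, so its factor of weight $n$ is as stated. This factor is invariant under ${\rm Gal}(\bar{\bf Q}/{\bf Q})$, so $Q(t)\in{\bf Q}[t]$.

{\it Proof of Theorem $\ref{criterion}$}. We first reduce to a finite field. Spread $X$ out over a finitely generated ${\bf Z}[1/l]$-subalgebra of $K$. Over a dense open subset of its spectrum, the singular scheme is finite and flat, it imposes independent conditions in the given degree in every fiber, and the $l$-adic Betti numbers of the fibers are constant. Passing to a closed point, we may assume $K={\bf F}_q$. By Bertini's theorem we may also assume, after enlarging $q$ and changing coordinates, that $Y=X\cap\{x_0=0\}$ is smooth.

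We apply section 2 with $N=n+1$ to the polynomial
\[ F=y\,f(1,x_1,\ldots,x_n)\in{\bf F}_q[x_1,\ldots,x_n,y]. \]
Summing over $y$ shows that $L(F;t)$ is the zeta function of $X\setminus Y$ evaluated at $qt$. Take
\[ C=\{(u_1,\ldots,u_n,j)\mid u_i\geq 0,\ u_1+\cdots+u_n\leq\delta j\},\qquad w(u_1,\ldots,u_n,j)=j, \]
so that $F_1=F$.

Put $g_0=f$ and $g_i=\partial f/\partial x_i$ for $1\leq i\leq n$. These forms have no common zero on $x_0=0$, because $Y$ is smooth. On $x_0\neq 0$ they define $Z$, by the Euler relation. Thus Lemma \ref{koszul} applies to them in every characteristic.

For $j\geq 1$, the part of $A^{\bullet}$ of weight $j$ is spanned by the forms
\[ y^jh\,dx_I\quad\text{and}\quad y^jh\,dx_I\wedge\frac{dy}{y},\qquad I\subseteq\{1,\ldots,n\}, \]
where $h\in{\bf F}_q[x_1,\ldots,x_n]$ has degree at most $\delta j-|I|$. Homogenize $h$ to degree $\delta j-|I|$, and replace $dx_i$ by $\epsilon_i$ and $dy/y$ by $\epsilon_0$. This identifies the part of $A^k$ of weight $j$ with the part of ${\mathcal K}^k$ of degree $\delta(j-k)$, and it identifies $dF\wedge$ with the Koszul differential. For $j=0$ the same is true, except that the element $\epsilon_0\in{\mathcal K}^1$ is missing from $A^1$. Its absence affects only $H^2(A^{\bullet})$, and only in weight $1$. Since $n\geq 3$, Lemma \ref{koszul} gives
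\begin{equation}\label{low}
s_k=\infty\quad\text{for $k<n$, $k\neq 2$},\qquad s_2\geq 1.
\end{equation}
It also shows that the part of $H^n(A^{\bullet})$ of weight $j$ is dual to
\[ H^1({\bf P}^n,{\mathcal I}_Z(\delta(n-j)-n-1)). \]
If the integer $j$ is at most $n/2$, then $n-j\geq\lceil n/2\rceil$, and this group vanishes by hypothesis. Hence
\begin{equation}\label{sn}
s_n>n/2.
\end{equation}

Let $\lambda$ be a reciprocal root of $Q(t)$. By Lemma \ref{weights}, the exponent of $1-q\lambda t$ in $L(F;t)$ has sign $(-1)^{n+1}$. The integer $k\leq n+1$ given by Theorem \ref{div} is therefore congruent to $n$ modulo $2$, so $k\leq n$. By \eqref{low}, either $k=n$ or $k=2$. In the first case $\ord_q(q\lambda)>1+n/2$ by \eqref{sn}. In the second case $\ord_q(q\lambda)\geq n>1+n/2$. In both cases $\ord_q\lambda>n/2$.

Let $e=\deg Q$. The product of the reciprocal roots of $Q$ is a rational number of absolute value $q^{ne/2}$, so its $q$-adic order is exactly $ne/2$. This is compatible with the last inequality only if $e=0$. By Lemma \ref{weights}, $X$ has no defect.

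{\it Proof of Theorem $\ref{sums}$}. The assertion about $B(n,\delta)$ is part of Proposition \ref{length} below. We apply section 2 with $N=n+1$, with $C$ the full orthant, and with $w(u)=(u_0+\cdots+u_n)/\delta$. Then $F_1$ is the leading form $f$ of $F$. Since $p\nmid\delta$, the forms $g_i=\partial f/\partial x_i$ define $Z$. The part of $A^k$ of weight $j$ is again the part of ${\mathcal K}^k$ of degree $\delta(j-k)$, where now $\delta j\in{\bf Z}$. For $j\leq n/2$ we have $\delta(n-j)\geq\lceil n\delta/2\rceil$. Lemma \ref{koszul} and the hypothesis therefore give $s_k=\infty$ for $k<n$ and $s_n>n/2$.

Let ${\mathcal L}$ be the Artin--Schreier sheaf of $F$ on ${\bf A}^{n+1}$. Over $\bar{\bf F}_q$, choose a linear form whose zero set cuts $X$ in a smooth hypersurface. On each fiber of this linear form, $F$ has a smooth leading form of degree prime to $p$. By \cite[section 8]{DE1}, the compactly supported cohomology of ${\mathcal L}$ on each fiber is concentrated in degree $n$. The Leray spectral sequence then gives
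\begin{equation}\label{leray}
H^i_c({\bf A}^{n+1}_{\bar{\bf F}_q},{\mathcal L})=0\qquad\text{for $i>n+2$.}
\end{equation}

Write $L(F;t)^{(-1)^n}=P(t)/Q(t)$ with $P$ and $Q$ coprime and $P(0)=Q(0)=1$. The series $L(F;t)$ has coefficients in ${\bf Z}[\zeta_p]$, so by Fatou's lemma $P$ and $Q$ do as well. Let $\lambda$ be a reciprocal root of $Q$. Its exponent in $L(F;t)$ has sign $(-1)^{n+1}$, so Theorem \ref{div} holds for it with $k=n$, and
\[ \ord_q\lambda>(n+2)/2. \]
On the other hand, by \eqref{leray} and \cite{DE2}, every complex absolute value of $\lambda$ is at most $q^{(n+2)/2}$.

Suppose that $e=\deg Q>0$, and let $\Lambda\in{\bf Z}[\zeta_p]$ be the product of the reciprocal roots of $Q$. Its norm to ${\bf Q}$ is a nonzero integer of absolute value at most $q^{(p-1)e(n+2)/2}$. Since $p$ is totally ramified in ${\bf Q}(\zeta_p)$, this integer has $q$-adic order
\[ (p-1)\ord_q\Lambda>(p-1)e(n+2)/2, \]
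which is impossible. Thus $Q=1$.

The reciprocal roots of $P$ are eigenvalues of Frobenius on groups $H^i_c$ with $i\equiv n+1\pmod 2$. By \eqref{leray} we have $i\leq n+1$, so they have absolute value at most $q^{(n+1)/2}$.

\section{Proofs of Theorem \ref{main} and Corollary \ref{density}}

Theorem \ref{main} is trivial when $Z$ is infinite. When $Z$ is finite it follows from Theorem \ref{criterion} and the next proposition, because $\lceil n\delta/2\rceil\leq\lceil n/2\rceil\delta$. The use of base loci in its proof is in the spirit of Otwinowska \cite{OT}, and the argument for $n=4$ follows Kloosterman \cite{KL}.

\begin{proposition}\label{length}
Suppose that $Z$ is finite and does not impose independent conditions in degree $\lceil n\delta/2\rceil-n-1$. Then $\tau(X)\geq B(n,\delta)$. If $n=4$ and $\delta\neq 0$ in $K$, then $\tau(X)\geq(\delta-1)^2$.
\end{proposition}

{\it Proof}. We may assume that $K$ is algebraically closed. Put $s=\lceil n\delta/2\rceil-n$. Let $I_Z$ be the saturated ideal of $Z$ and let $\ell$ be a general linear form. Let $J$ be the image of $I_Z$ in the polynomial ring $T=K[x_0,\ldots,x_n]/(\ell)$. The Hilbert function of $T/J$ is the first difference of that of $Z$. Hence $\dim_KT/J=\tau(X)$, and the hypothesis implies $(T/J)_s\neq 0$. In particular $\tau(X)\geq s+1$.

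For $1\leq i\leq n$, let $d_i$ be the least integer such that the elements of $J$ of degree at most $d_i$ generate an ideal of height at least $i$. The common zeros in ${\bf P}^n$ of the partial derivatives of $f$ meet $X$ in a finite set, so they form a set of dimension at most $1$. It follows that
\[ d_1\leq\cdots\leq d_{n-1}\leq\delta-1,\qquad d_n\leq\delta. \]
By prime avoidance, $J$ contains a regular sequence of forms of degrees $d_1,\ldots,d_n$. Therefore $s\leq\sum_i(d_i-1)$. Taking $i=n-\nu+1$, we obtain
\[ \frac{n(\delta-2)}{2}\leq s\leq i(d_i-1)+(\nu-1)(\delta-2)+1. \]
For odd $n$ this says that $d_i-1\geq(\delta-4)/(n+1)$. For even $n$ it says that $d_i-1\geq(2\delta-6)/(n+2)$, which is stronger. In both cases $\rho\leq d_i-1$.

Let $J'$ be the ideal generated by the elements of $J$ of degree at most $\rho$. It has height at most $i-1=n-\nu$. By Noether normalization, $T/J'$ contains a polynomial ring in $\nu$ linear forms. Since $T/J'$ and $T/J$ agree in degrees at most $\rho$, we conclude that $\tau(X)\geq\binom{\rho+\nu}{\nu}$.

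Now let $n=4$ and $\delta\neq 0$ in $K$. Put $e=\delta-1$, so that $s=2e-2$. The case $e=1$ is already proved, so assume $e\geq 2$. By the Euler relation, $J_e$ generates an ideal of height $n$. A nonzero linear form on $(T/J)_s$ defines a Gorenstein quotient $T/J''$ of $T/J$ with socle in degree $s$. Its Hilbert function $h$ satisfies $h(s)=1$ and $h(j)=h(s-j)$. We claim that
\begin{equation}\label{strict}
h(j+1)<h(j)\qquad\text{if $j\geq e-1$ and $0<h(j)\leq j$.}
\end{equation}
Macaulay's bound \cite[Theorem 4.2.10]{BH} gives $h(j+1)\leq h(j)$. Suppose that equality holds, and let ${\bf a}$ be the ideal generated by $J''_j$. Then Macaulay's bound for ${\bf a}$ shows that ${\bf a}_{j+1}=J''_{j+1}$. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, the ring $T/{\bf a}$ has dimension $h(j)>0$ in every degree $\geq j$. This is impossible, because $j+1\geq e$ and so $J''_{j+1}$ generates an ideal of height $n$. This proves \eqref{strict}.

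If $h(j)\leq 2e-2-j$ for some $j$ with $e-1\leq j\leq 2e-2$, then \eqref{strict} would force $h(2e-2)=0$. Hence $h(j)\geq 2e-1-j$ in this range. By symmetry,
\[ \tau(X)\geq\sum_jh(j)\geq e+2(1+2+\cdots+(e-1))=e^2. \]
This completes the proof.

{\it Remark}. We check that the familiar example showing sharpness works in every characteristic. Let $K$ be algebraically closed, let $n=2\nu$, and take
\[ f=x_1G_1+\cdots+x_{\nu}G_{\nu}, \]
where the $G_i$ are general forms of degree $\delta-1$. By Bertini's theorem, $X$ is smooth away from the linear space $\Lambda=\{x_1=\cdots=x_{\nu}=0\}$. On $\Lambda$ it is singular exactly at the $(\delta-1)^{\nu}$ common zeros of the $G_i$. At each of these points the $x_i$ and $G_i$ give local coordinates, so $\tau(X)=(\delta-1)^{\nu}$.

If $X$ had no defect, then by Poincar\'e duality $H^{n-2}(X\setminus Z)$ would be one-dimensional. The class of $\Lambda\setminus Z$ would then be a multiple of the $(\nu-1)$-st power of the hyperplane class. Restrict this relation to a general hyperplane section $Y$. Comparing degrees, we see that the multiple is $1/\delta$. The cycle $\Lambda\cap Y$ on the smooth variety $Y$ would then have self-intersection number $1/\delta$, which is not an integer.

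{\it Proof of Corollary $\ref{density}$}. Since $B(n,\delta)\to\infty$, it suffices to show that the upper density of the forms with $\tau(X)\geq M$ tends to $0$ as $M\to\infty$. Statements of this kind are proved in \cite[section 5]{LI1}; we include a short argument based on Poonen's sieve.

By \cite[Lemmas 2.4 and 2.6]{PO}, the upper density of the forms singular at some closed point of degree at least $r$ tends to $0$ as $r\to\infty$. There are finitely many closed points of degree less than $r$. It is therefore enough to prove the assertion for the local Tjurina number at a single closed point.

The completed local ring at this point is ${\mathcal O}=k[[z_1,\ldots,z_n]]$, with $k$ a finite field. Let ${\bf m}$ be its maximal ideal. For $h\in{\mathcal O}$, let $\tau(h)$ be the colength of $(h,\partial h/\partial z_1,\ldots,\partial h/\partial z_n)$. By Nakayama's lemma, the condition $\tau(h)<M$ depends only on $h$ modulo ${\bf m}^{M+1}$. For large $\delta$, the forms of degree $\delta$ are equidistributed modulo ${\bf m}^{M+1}$. So we need only show that $\tau(h)<\infty$ for almost all $h$ with respect to Haar measure.

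Choose $h_0,\ldots,h_n\in{\mathcal O}$ independently at random and put $h=h_0+\sum_{i=1}^nz_ih_i^p$. Then $h$ is distributed according to Haar measure, and
\[ \partial h/\partial z_i=\partial h_0/\partial z_i+h_i^p. \]
Fix $h_0,\ldots,h_{i-1}$, and let ${\bf p}$ be a minimal prime of the ideal generated by the first $i-1$ partial derivatives of $h$. It has height less than $n$, so ${\mathcal O}/{\bf p}$ is infinite. The set of $h_i$ with $\partial h/\partial z_i\in{\bf p}$ is empty or a coset of ${\bf p}$, and hence has measure zero. By induction on $i$, the $n$ partial derivatives almost surely generate an ideal of finite colength. This proves the corollary.

\end{document}
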